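\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\ol{\overline}
\def\wt{\widetilde}
\def\ep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Quenched fluctuations in renormalized Poisson potential]{Quenched fluctuations for Brownian motion of renormalized Poisson potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ol V(x)=\int|y-x|^{-p}[\omega(dy)-dy]$ be the renormalized potential of a Poisson field on $\R^d$, and let $B_s$ be an independent Brownian motion. The leading almost sure order of
\[
\log\E_0\exp\Big\{\pm\theta\int_0^t\ol V(B_s)\,ds\Big\}\qquad(t\to\infty)
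\]
was found by X.~Chen. For both signs, and for all parameters covered by his theorems, we determine the fluctuations. After a deterministic centering and an explicit scaling they converge to the Gumbel law, and we find their exact almost sure upper and lower envelopes. For the negative sign the centering is computed in closed form when $d\le3$, and by a variation in every dimension. For the positive sign we obtain its second term.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle $B_s$ moves in $\R^d$ among the points of an independent Poisson field $\omega(dx)$ of unit intensity. We write $\P,\E$ for the field and $\P_x,\E_x$ for the particle started at $x$. Each point acts on the particle through the shape function $k(x)=|x|^{-p}$. For $d/2<p<d$ the total potential diverges, but Chen and Kulik \cite{CK} showed that it can be renormalized:
\[
\ol V(x)=\int_{\R^d}k(y-x)[\omega(dy)-dy].
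\]
The Newtonian potential in $\R^3$ is too slowly decaying for this procedure, while the inverse-square law $d=3$, $p=2$ is covered. Our objects are the quenched moments
\[
Z_t^\pm=\E_0\exp\Big\{\pm\theta\int_0^t\ol V(B_s)\,ds\Big\},\qquad\theta>0.
\]
By \cite{CK}, almost surely $Z_t^-$ is finite, and so is $Z_t^+$ if $p<2$. They are the partition functions of the associated Gibbs measures. They also represent the solutions at $x=0$ of the parabolic Anderson equations $\partial_tu=\frac12\Delta u\pm\theta\ol Vu$, $u(0,\cdot)=1$. A different diffusion coefficient amounts to rescaling $t$ and $\theta$.

Write $\log_2=\log\log$ and $\log_3=\log\log\log$. Chen \cite[Theorems 2.1 and 2.2]{Chen} proved that, almost surely,
\begin{align}
\log Z_t^-&\sim\Lambda_0\,t(\log t)^{(d-p)/d},&&d/2<p<d,\label{chen0}\\
\log Z_t^+&\sim\Lambda_1\,t\Big(\frac{\log t}{\log_2t}\Big)^{2/(2-p)},&&d/2<p<\min\{2,d\},\label{chen1}
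\end{align}
with constants $\Lambda_0,\Lambda_1$ recalled below. These laws do not depend on the sample of $\omega$. The purpose of this paper is to continue them down to the first term that does, and to identify that term. We do not treat the critical case $p=2$, $d=3$ of $Z_t^+$, for which see \cite{CR,NS}.

Some existing results will serve for comparison. Second-order almost sure asymptotics are known for regular short-range potentials, by G\"artner, K\"onig and Molchanov \cite{GKM}. Fukushima \cite{Fu1} obtained them for the repulsive shape $|x|^{-p}\wedge1$ with $d<p<d+2$, where no renormalization is needed. He showed that the relevant valleys are parabolic; see also \cite{Fu2}. In these works the second term is deterministic. For attractive singular shapes, Klopp and Pastur \cite{KP} found the leading term of the logarithm of the density of states, which comes from clusters of points. Random terms have been identified for i.i.d.\ lattice potentials, by van der Hofstad, M\"orters and Sidorova \cite{HMS} and by Biskup, K\"onig and dos Santos \cite{BKS}, among others. On the spectral side, Cannizzaro, Labb\'e and van Zuijlen \cite{CLZ} treat correlated Gaussian lattice potentials. Kim, Kim and Yi \cite{KKY} give the exact eigenvalue tail for one-dimensional white noise. For $Z_t^\pm$ we know of no earlier result beyond the first order.

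\section{Main theorems and strategies}

Let $\omega_d$ be the volume of the unit ball, $\psi(u)=e^{-u}-1+u$, $T(f)=\frac12\|\nabla f\|_2^2$ and $\la\xi,\mu\ra=\int\xi\,d\mu$. We identify a density with its measure. For an open set $D$ put
\[
\F_d(D)=\{f\in W_0^{1,2}(D);\ \|f\|_2=1\},\qquad
\lambda_\xi(D)=\sup_{f\in\F_d(D)}\{\la\xi,f^2\ra-T(f)\}.
\]
With $\Gamma_j=\Gamma((2p+j-d)/p)$, define
\[
c_0=\omega_d\Gamma_0,\quad G_0=\frac{dc_0}{d-p},\quad v=\frac{dc_0}p,\quad\gamma=p\,\omega_d\Gamma_2,\quad
C_*=\frac{d!\,\omega_d}{\sqrt{2\pi v}}\Big(\frac{\theta\gamma}{4\pi G_0}\Big)^{d/2}.
\]
Then $\Lambda_0=\theta G_0(d/c_0)^{(d-p)/d}$. Let $J(\tau,\mu)=\int\psi(\tau\,k*\mu)\,dx$ and
\begin{equation}\label{defG}
G(\ep)=\sup_{\substack{g\in\F_d(B(0,\ep^{1/4}))\\ g\text{ radial}}}\Big\{\min_{1/2\le\tau\le2}\frac{c_0+J(\tau,g^2)}\tau-\ep^2T(g)\Big\},
\qquad\ep(N)=\theta^{-1/2}N^{-(d+2-p)/(2d)}.
\end{equation}

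\begin{theorem}\label{th1}
Assume $d/2<p<d$ and $\theta>0$. Put $N_t=d\log t/c_0$, $s_t=\theta^{-1}N_t^{p/d}$ and
\[
a_t=s_t^{-1}\Big\{N_t\,G(\ep(N_t))-\frac{p+3}2\log N_t+\log C_*\Big\}.
\]
Then $X_t=s_t(t^{-1}\log Z_t^--a_t)$ satisfies
\begin{gather}
\lim_{t\to\infty}\P\{X_t\le x\}=\exp\{-e^{-x}\},\qquad x\in\R,\label{weak}\\
\limsup_{t\to\infty}\frac{X_t}{\log_2t}=1,\qquad\liminf_{t\to\infty}\frac{X_t}{\log_3t}=-1\qquad\text{a.s.-}\P.\label{strong}
\end{gather}
Moreover, as $\ep\to0^+$,
\begin{equation}\label{expG}
G(\ep)=G_0-\frac{d\sqrt\gamma}2\,\ep-\frac{d(p+2-d)}{32}\Big(\frac{d\,\Gamma_4}{\Gamma_2}+\frac{(p+2-d)\Gamma_2}{\Gamma_0}\Big)\ep^2+O(\ep^3).
\end{equation}
\end{theorem}

If $p<2+d/3$, in particular if $d\le3$, then $N\ep(N)^3\to0$. The remainder in \eqref{expG} may then be dropped, and $a_t$ is in closed form.

For the positive sign let
\[
M=\lambda_k(\R^d),\qquad q=\frac{2+d-p}{2-p},\qquad\beta=d+2-2p.
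\]
Then $\Lambda_1=M(d\theta/q)^{2/(2-p)}$, and $0<\beta<2$ in the range of \eqref{chen1}.

\begin{theorem}\label{th2}
Assume $d/2<p<\min\{2,d\}$ and $\theta>0$. Put
\[
s_t=\frac{d(2-p)\log t}{2\Lambda_1}\Big(\frac{\log_2t}{\log t}\Big)^{2/(2-p)}.
\]
There is a deterministic $a_t$ such that $X_t=s_t(t^{-1}\log Z_t^+-a_t)$ satisfies \eqref{weak} and \eqref{strong}. In addition,
\begin{equation}\label{expa}
a_t=\Lambda_1\Big(\frac{\log t}{\log_2t}\Big)^{2/(2-p)}\Big\{1+\frac2{2-p}\Big(1-\frac d{q\beta}\Big)\frac{\log_3t}{\log_2t}+O\Big(\frac1{\log_2t}\Big)\Big\},
\end{equation}
and $t^{-1}\log Z_t^+$ has the same expansion almost surely.
\end{theorem}

Here $a_t$ is a quantile of a local eigenvalue, defined in \eqref{quant}. We have no closed form for it at the precision $1/s_t$.

\begin{corollary}
When $d=3$ and $p=2$,
\[
\frac{\log Z_t^-}t=\pi\theta\Big(\frac4{9\log t}\Big)^{2/3}\Big\{9\log t-\frac32\sqrt{\frac{3\log t}\theta}-\frac52\log_2t+\log\frac{16\pi^2\theta^{3/2}}{729\sqrt3}-\frac{15}{32\theta}+X_t+o(1)\Big\},
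\]
where $X_t$ obeys \eqref{weak} and \eqref{strong} and the $o(1)$ is deterministic.
\end{corollary}

The leading constant is $144^{1/3}\pi\theta$. It agrees with \cite[Theorem 2.1]{Chen}, though not with the value printed in Corollary 2.3 there.

We now describe the strategies informally. For both signs the particle runs to a small cube $Q_z$ centered at $z$, at speed $\sqrt{2a_t}$, and stays there. It earns about $t\lambda_{\pm\theta\ol V}(Q_z)-|z|\sqrt{2a_t}$. Maximizing such a penalized functional is the scheme of \cite{HMS,BKS}. It leads to the Gumbel law once the eigenvalue is known to have a locally exponential tail. The main work is to establish this tail, and the two signs require different methods.

For $Z_t^-$ the field is thinned on the scale $N_t^{1/d}$. This creates a parabolic valley as in \cite{Fu1}, and $\ep$ plays the role of Planck's constant. We replace the eigenvalue by the minimum of a local average of the potential, an idea that also appears in \cite{CLZ}. We then count the minima by a change of measure of the type used in \cite{ABL}.

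For $Z_t^+$ the field forms a cluster of $N\asymp\log t/\log_2t$ points. The cusp of the ground state produces the exponent $\beta$. We avoid a fine analysis of the cluster by looking at a region on its outskirts that holds about $N^{1/4}$ points. These points perturb the eigenvalue linearly, and yet they are numerous enough for a local limit theorem.

Section~\ref{S3} proves the tail estimates. Section~\ref{S4} links $Z_t^\pm$ to the eigenvalues. The upper and lower bounds are derived in Sections~\ref{S5} and~\ref{S6}, for both theorems at once. The Appendix deals with the two variations.

\section{Large deviations for Poisson integrals}\label{S3}

The positive constants $c,C$ may change from line to line. In this section $N\to\infty$ through the reals, and $Q$ is a cube with side between $N^2$ and $N^K$, where $K$ is fixed but arbitrary. All estimates are uniform in $Q$. We write $O(N^{-\infty})$ for a quantity smaller than every power of $1/N$.

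\begin{theorem}\label{tail1}
Let $d/2<p<d$, $\xi=-\theta\ol V$, $s=\theta^{-1}N^{p/d}$ and $\ep=\ep(N)$. Uniformly in $|y|\le K\log N$,
\begin{equation}\label{t1}
\P\{s\lambda_\xi(Q)>NG(\ep)+y\}\sim|Q|\Big(\frac\gamma{2\pi}\Big)^{d/2}\frac{N^{(d-3)/2}}{\sqrt{2\pi v}}\,e^{-c_0N-y}.
\end{equation}
For every $\delta>0$ there is $c>0$ with $\P\{s\lambda_\xi(Q)>\delta N\}\le e^{-cN}$ for large $N$.
\end{theorem}

\begin{theorem}\label{tail2}
Let $d/2<p<\min\{2,d\}$, $\xi=\theta\ol V$, $E=M(\theta N)^{2/(2-p)}$ and $s=(2-p)qN\log N/(2E)$. Uniformly in $|y|\le1$,
\begin{gather}
\log\P\{\lambda_\xi(Q)>E+y/s\}=-qN\log N-\frac d\beta N\log_2N+O(N),\label{t2}\\
\P\{\lambda_\xi(Q)>E+y/s\}\sim e^{-y}\,\P\{\lambda_\xi(Q)>E\}.\label{t3}
\end{gather}
\end{theorem}

Fix a smooth $\alpha:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Write $k_\rho=k\,\alpha(|\cdot|/\rho)$. We shall often use the IMS formula \cite[Chapter 3]{CFKS}: if $\sum_j\chi_j^2=1$, then
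\begin{equation}\label{IMS}
T(f)=\sum_jT(\chi_jf)-\frac12\int\sum_j|\nabla\chi_j|^2f^2\,dx.
\end{equation}

\begin{lemma}\label{sup}
Let $\omega$ be Poisson with intensity $m$. Let $h$ be smooth, with $\rho^{|j|}|\partial^jh(x-y)|\le H(y)$ for $|x|\le\rho$ and all multi-indices $|j|\le d$. Put $Y(x)=\int h(x-y)[\omega(dy)-m(dy)]$. For $u,b>0$,
\[
\P\Big\{\sup_{|x|\le\rho}|Y(x)|\ge b\Big\}\le2\exp\Big\{-cub+u^2\int H^2e^{uH}dm\Big\},\qquad c=c(d).
\]
If $m=\nu\,dy$ and $H=C(\rho+|y|)^{-p}$, the probability is at most
\begin{equation}\label{supb}
2\exp\{-c\min(b\rho^p,\ b^2\rho^{2p-d}/\nu)\}.
\end{equation}
\end{lemma}

\begin{proof}
By the embedding $W^{d,1}\subset L^\infty$, $c\sup|Y|$ is at most the average of $\rho^{|j|}|\partial^jY(x)|$ over $|j|\le d$ and $|x|\le\rho$. Apply Jensen's inequality, the exponential formula for Poisson integrals and Chebyshev's inequality. For \eqref{supb}, optimize over $u\le\rho^p$.
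\end{proof}

\subsection{Proof of Theorem \ref{tail1}}\label{S31}

Divide lengths by $N^{1/d}$. Then $\omega$ has intensity $N$, and $Q$ becomes a cube $D$ with $|D|=|Q|/N$. We have $s\lambda_\xi(Q)=-Ne_U(D)$, where
\[
U(x)=\frac1N\int k(x-y)[\omega(dy)-N\,dy],\qquad e_U(D)=\inf_{f\in\F_d(D)}\{\la U,f^2\ra+\ep^2T(f)\}.
\]
Note that $cN^{-5/4}\le\ep\le CN^{-1/d}$. Put $r=\ep^{1/4}$ and $\bar r=\ep^{1/5}$. Then $\sqrt\ep\ll r\ll\bar r$, $Nr^2\ge cN^{3/8}$ and $N\bar r^2\ge cN^{1/2}$. An event is called \emph{negligible} if its probability is $O(N^{-\infty})e^{-c_0N}$.

\medskip\noindent\emph{Step 1: smoothing and tilting.}
Let $\wt k=k-k_{\bar r}+\bar r^{-p}\alpha(|\cdot|/\bar r)$. Thus $c(\bar r+|x|)^{-p}\le\wt k\le k$ and $|\partial^j\wt k|\le C_j(\bar r+|x|)^{-p-|j|}$. Define
\[
\wt U(x)=\frac1N\int\wt k(x-y)[\omega(dy)-N\,dy]-\int(k-\wt k).
\]
Then $\wt U\le U$, with equality at $x$ if $\omega(B(x,\bar r))=0$. For a probability measure $\mu$ put
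\[
\wt J(\tau,\mu)=\frac1N\log\E e^{-\tau N\la\wt U,\mu\ra}=\int\psi(\tau\wt k*\mu)+\tau\int(k-\wt k).
\]
Let $\P^{\tau,\mu}$ have density $\exp\{-\tau N\la\wt U,\mu\ra-N\wt J(\tau,\mu)\}$. Under $\P^{\tau,\mu}$ the field is Poisson with intensity $Ne^{-\tau\wt k*\mu}$. Let $w_{\tau,\mu}$ be the mean of $\wt U$ under this law. For every event $\mathcal A$,
\begin{equation}\label{tilt}
\P\{\la\wt U,\mu\ra\le a,\ \mathcal A\}\le e^{N(\tau a+\wt J(\tau,\mu))}\,\P^{\tau,\mu}(\mathcal A).
\end{equation}

Suppose that $\mu$ is carried by $B(0,r)$ and $\tau$ lies in a compact subset of $(0,\infty)$. On $B(0,4\bar r)$ the function $e^{-\tau\wt k*\mu}$ and its derivatives are $O(N^{-\infty})$. Hence
\[
\wt J-J=\int(e^{-\tau\wt k*\mu}-e^{-\tau k*\mu})=O(N^{-\infty}).
\]
Put $h=1-e^{-\tau\wt k*\mu}$, so that $w_{\tau,\mu}=-k*h-(k-\wt k)*(1-h)$. If $\tau=1+O(r)$, then every derivative of $h-(1-e^{-k})$ is $O(r)(1+|y|)^{-p}$. Therefore, on $B(0,\bar r)$, every derivative of $w_{\tau,\mu}$ is within $O(r)$ of that of the smooth radial function $w=-k*(1-e^{-k})$. Polar coordinates and integration by parts give
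\begin{equation}\label{ints}
\int\psi(k)=G_0-c_0,\quad w(0)=-G_0,\quad\int k^2e^{-k}=v,\quad\Delta w(0)=\int|\nabla k|^2e^{-k}=d\gamma.
\end{equation}
In particular $\nabla^2w_{\tau,\mu}=\gamma I+O(\bar r)$ on $B(0,\bar r)$.

Apply Lemma \ref{sup} with $H=C(\bar r+|y|)^{-p-j}$ and $u\le c\bar r^j$. Then $uH\le\frac12\tau\wt k*\mu$, so $\int H^2e^{uH}dm\le CN$. We obtain, for $j=1,2$ and $\eta>0$,
\begin{equation}\label{dev}
\P^{\tau,\mu}\Big\{\sup_{B(0,\bar r)}|\nabla^j(\wt U-w_{\tau,\mu})|\ge\eta\Big\}\le C\exp\{-cN\min(\eta^2,\eta\bar r^j)\}.
\end{equation}

From now on $g,\tau$ are those of Lemma \ref{A1}. We write $\P^*=\P^{\tau,g^2}$, $w_*=w_{\tau,g^2}$, $\ell=\la w_*,g^2\ra$ and $\wt U_g=\wt U*g^2$. By that lemma, $\ell=-G_0+O(\ep)$ and
\begin{equation}\label{saddle}
\tau\ell+\wt J(\tau,g^2)=-c_0,\qquad\ell+\ep^2T(g)=-G(\ep)+O(N^{-\infty}).
\end{equation}

\medskip\noindent\emph{Step 2: the shape of deep valleys.}
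Let $D^+$ be the $2$-neighborhood of $D$. By \eqref{supb}, $|\nabla\wt U|\le N^C$ on $D^+$ outside a negligible event. So any estimate at a fixed point extends to all points of $D^+$ by a union bound over a polynomially fine grid.

The second assertion of the theorem follows at once. Indeed $e_U(D)\ge\inf_D\wt U$. In \eqref{tilt} take $\mu=\delta_0$ and a small fixed $\tau'$ in place of $\tau$, and use $J(\tau',\delta_0)=C\tau'^{d/p}$ with $d/p>1$.

Fix a small $\delta>0$ and any $C_1>0$. Put
\[
\eta(z)=\sup_{|x|\le2r}|\nabla^2\wt U(z+x)-\nabla^2w_*(x)|,\qquad\eta_0=(Nr^2)^{-1/2}.
\]
Outside a negligible event, the following hold for all $x,z\in D^+$.
\begin{enumerate}
\item[(a)] $\wt U(x)\ge-G_0-\delta r^2$.
\item[(b)] If $\wt U(x)\le-G_0+r^2$, then $|\nabla^2\wt U-\gamma I|\le\delta$ on $B(x,\bar r/2)$.
\item[(c)] If $\eta(z)\le1$ and $\wt U_g(z)\le\ell+N^{-1}\log^2N+C_1\ep\eta(z)^2$, then $\eta(z)\le\eta_0$.
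\item[(d)] If $|x-z|\ge\bar r/4$, then $\max\{\wt U_g(x),\wt U_g(z)\}>-G_0+r^2/2$.
\end{enumerate}
For (a) and (b), use \eqref{tilt} and \eqref{dev} with $(\tau,\mu)=(1,\delta_0)$. At a grid point they give $e^{-c_0N}$ times $Ce^{-cNr^2}$ and $Ce^{2Nr^2-cN\bar r^2}$, respectively.

For (c), split according to $\eta\le\eta(z)\le2\eta$, with $\eta=2^i\eta_0\le1$. By \eqref{tilt}, \eqref{dev} and \eqref{saddle}, each case has probability at most
\[
\exp\{-c_0N+C\log^2N+CN\ep\eta^2-cN\bar r^2\eta^2\}
\]
at a grid point. This is negligible, since $\ep\ll\bar r^2$ and $N\bar r^2\eta_0^2=\ep^{-1/10}$.

For (d), take $x=0$ and $\mu=\frac12(g^2+g^2(\cdot-z))$. On the set $\{3\le|y|\le4,\ y\cdot z\le-|y||z|/2\}$, the functions $\wt k*g^2$ and $\wt k*g^2(\cdot-z)$ are bounded and differ by at least $c(|z|\wedge1)$. Strict convexity of $\psi$ and Jensen's inequality yield
\[
\wt J(1,\mu)\le\wt J(1,g^2)-c\bar r^2\le G_0-c_0-c\bar r^2+O(N^{-\infty}).
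\]
Now apply \eqref{tilt}.

\medskip\noindent\emph{Step 3: from eigenvalues to wells.}
Let $c_1=1/(6d)$, so that $\eta_0+\bar r=o(N^{-c_1})$. Call $z$ a \emph{$y$-well} if
\[
\nabla\wt U_g(z)=0,\qquad|\nabla^2\wt U_g-\gamma I|\le N^{-c_1}\text{ on }B(z,r),\qquad\wt U_g(z)<\ell-y/N.
\]
Call it \emph{clean} if also $\omega(B(z,2\bar r))=0$. Let $\Omega_y=\{e_U(D)<-G(\ep)-y/N\}$. By \eqref{saddle} and the trial function $g(\cdot-z)$, a clean $(y+1/N)$-well with $B(z,r)\subset D$ forces $\Omega_y$.

Conversely, assume $\Omega_y$ and (a)--(c). We show that there is a $(y-o(1))$-well within distance $1$ of $D$. Let $x\in D$ satisfy $\wt U(x)\le-G_0+r^2$. By (a) and (b), $|\nabla\wt U(x)|\le Cr$, so $\wt U$ has a local minimum $z_0$ within $Cr$ of $x$. The function $\wt U_g$ is uniformly convex on $B(x,\bar r/3)$. Also $|\nabla\wt U_g(z_0)|\le C\sqrt\ep$, by the moment bounds on $g$. Hence $\wt U_g$ has a critical point $z$ within $C\sqrt\ep$ of $z_0$.

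Distinct points $z$ found in this way are at least $\bar r/4$ apart. If $\delta$ is small, (a) and (b) show that $\wt U\ge-G_0+cr^2$ on the part of $D$ outside the balls $B(z,r/2)$. Apply \eqref{IMS} with cutoffs equal to $1$ on $B(z,r/2)$ and supported in $B(z,r)$. The error is at most $C\ep^2/r^2=C\ep^{3/2}$, and it is supported in the annuli. Since $-G(\ep)-y/N=-G_0+o(r^2)$, one of the points $z$ satisfies
\begin{equation}\label{loc}
e_{\wt U(z+\cdot)+u_2}(B(0,r))<-G(\ep)-y/N,\qquad u_2=-C\ep^{3/2}1_{\{|x|\ge r/2\}}.
\end{equation}

Write $\wt U(z+\cdot)=w_*+(\wt U_g(z)-\ell)+u_1$. Then $\la u_1,g^2\ra=0$. Also $\la\nabla u_1,g^2\ra=0$, because $z$ is critical and $w_*,g$ are radial. Since $|\nabla^2u_1|\le\eta(z)\le2\delta$, it follows that
\[
|u_1(x)|\le C\eta(z)(\ep+|x|^2),\qquad\|u_1g\|_2\le C\eta(z)\ep.
\]
Further, $|u_2|\le C\ep|x|^2$ and $\|u_2g\|_2=O(N^{-\infty})$. Lemma \ref{A1}(iii), \eqref{saddle} and \eqref{loc} give
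\[
\wt U_g(z)<\ell-y/N+C\ep\eta(z)^2+O(N^{-\infty}).
\]
By (c), $\eta(z)\le\eta_0$. Since $N\ep\eta_0^2=\sqrt\ep\to0$, the point $z$ is a $(y-o(1))$-well.

If $z$ is a well, then some $x\in B(z,r)$ satisfies the hypothesis of (b). So, by (b) and (d), there is at most one well near $D$ outside a negligible event. The number of wells is always at most $N^C$, because they are $r$-separated. It therefore suffices to show that the mean numbers of $y$-wells and of clean $y$-wells per unit volume are both asymptotic to
\begin{equation}\label{intens}
\Big(\frac{N\gamma}{2\pi}\Big)^{d/2}\frac{e^{-c_0N-y}}{\sqrt{2\pi Nv}}.
\end{equation}

\medskip\noindent\emph{Step 4: counting wells.}
At every well, uniformly,
\[
\int_{B(z,r/2)}e^{-\tau N(\wt U_g(x)-\wt U_g(z))}dx\sim\Big(\frac{2\pi}{N\gamma}\Big)^{d/2},
\]
and these balls are disjoint. Sum over the wells and use stationarity and \eqref{saddle}. The mean number per unit volume is then asymptotic to
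\begin{equation}\label{palm}
\Big(\frac{N\gamma}{2\pi}\Big)^{d/2}e^{-c_0N}\,\E^*\big[e^{\tau N(\wt U_g(z)-\ell)};\ \text{there is a (clean) $y$-well }z\in B(0,r/2)\big].
\end{equation}
The integrand is at most $e^{-\tau y}$, so events of $\P^*$-probability $O(N^{-\infty})$ may be ignored.

Let $S_0=N(\wt U_g(0)-\ell)$ and $S_1=N\nabla\wt U_g(0)$. Both are centered under $\P^*$. By Step 1 we may assume that
\[
|S_1|\le\sqrt N\log N,\qquad\omega(B(0,3\bar r))=0,\qquad|\nabla^2\wt U-\gamma I|\le N^{-c_1}\text{ on }B(0,\bar r).
\]
Then $\wt U_g$ has a unique critical point $z$ in $B(0,\bar r/2)$. It satisfies $|z|=o(r)$ and
\begin{equation}\label{minval}
N(\wt U_g(z)-\ell)=S_0-\frac{|S_1|^2}{2N\gamma}+o(1).
\end{equation}

The vector $(S_0,S_1)$ is the compensated Poisson integral of $F=(a,-\nabla a)$, where $a=\wt k*g^2$, and the intensity is $Ne^{-\tau a}$. Since $a$ is radial, its components are uncorrelated. We have $\operatorname{Var}S_0\sim Nv$, $\operatorname{Cov}S_1\sim N\gamma I$ and $\int|F|^3e^{-\tau a}\le C$. Given $u=(u_0,u_1)\in\R\times\R^d$, let $R=C(1+|u_0|^{1/p}+|u_1|^{1/(p+1)})$. Then $|u\cdot F|\le1$ outside $B(0,R)$, whence
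\[
\int(1-\cos(u\cdot F))e^{-\tau a}\ge c\big(u_0^2R^{d-2p}+|u_1|^2R^{d-2p-2}\big)\ge c\min\{|u|^2,|u|^{d/(p+1)}\}.
\]
By Fourier inversion, $(S_0,S_1)/\sqrt N$ has a density that is uniformly within $O(N^{-1/2})$ of the Gaussian density with the same covariance. Use \eqref{minval} and integrate first over $S_0$, then over $|S_1|\le\sqrt N\log N$. The expectation in \eqref{palm} is asymptotic to
\[
(2\pi Nv)^{-1/2}\int_{-\infty}^{-y}e^{\tau u}du.
\]
Since $\tau=1+O(r)$, this proves \eqref{intens} and hence \eqref{t1}.\qed

\subsection{Proof of Theorem \ref{tail2}}

Let $g_0>0$ be the normalized ground state of $\frac12\Delta+k$, and let $\phi=k*g_0^2$. Write $g_x=g_0(\cdot-x)$ and $k^x=k(\cdot-x)$. Let $\|\cdot\|_H$ be the $W^{1,2}$ norm, and put $\|V\|_*=\sup|\la V,f^2\ra|/\|f\|_H^2$. Lemma \ref{A2} collects the facts about these objects that we need.

Multiply lengths by $(\theta N)^{1/(2-p)}$. Then $\omega$ has intensity $\nu=cN^{1-q}$, and $Q$ becomes a cube $D$ of polynomial size. The event in the theorem becomes
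\[
\Omega_y=\Big\{\lambda_W(D)>M+\frac y{N\sigma_0}\Big\},\qquad
W(x)=\frac1N\int k(x-u)[\omega(du)-\nu\,du],\qquad\sigma_0=\frac{q\log N}{\phi(0)},
\]
because $\phi(0)=2M/(2-p)$. For random potentials, $\|\cdot\|_*$ is taken over $f\in W^{1,2}_0(D)$.

Let $R=(\log N)^{3/p}$, and let $x_i$ be the Poisson points. By \eqref{supb}, outside an event of probability $e^{-cN\log^2N}$,
\begin{equation}\label{far}
\sup_D\Big|W-\frac1N\sum_ik_R(\cdot-x_i)\Big|\le\frac1{\log N}.
\end{equation}
We discard this event in Steps 1 and 2.

\medskip\noindent\emph{Step 1: proof of \eqref{t2}.}
Take $D$ centered at $0$. Suppose that $B(0,(\log N)^{-1/\beta})$ contains $m=\lceil N(1+C_2/\log N)\rceil$ points. Let $f$ be the normalization of $g_0\alpha(4|\cdot|/R)$. By \eqref{IMS} and Lemma \ref{A2}, $\|f-g_{x_i}\|_H^2\le C/\log N$ for each of these points. Hence $\la k^{x_i},f^2\ra-T(f)\ge M-C/\log N$. For large $C_2$, the trial function $f$ shows that $\Omega_y$ occurs. Stirling's formula now gives the lower bound in \eqref{t2}.

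For the upper bound apply \eqref{IMS} on the scale $R$. On $\Omega_y$ there is a ball $B^*$ of radius $CR$, centered at one of at most $N^C$ lattice points, whose points $x_1,\dots,x_m$ satisfy
\[
\lambda_{N^{-1}\sum k^{x_i}}(\R^d)\ge M-C/\log N.
\]
By Lemma \ref{A2}(iv) and scaling, $m\ge N-CN/\log N$. If $m\le2N$, the same lemma gives
\begin{equation}\label{disp}
\mathcal D:=\frac1{m^2}\sum_{i,j}\big(|x_i-x_j|^\beta\wedge1\big)\le\mathcal D_m:=C\,\frac{(m-N)^+}N+\frac C{\log N}.
\end{equation}
The case $m>2N$ has probability at most $\exp\{-(2q-o(1))N\log N\}$.

For $m\le2N$, note that $m\mathcal D\ge\min_j\sum_i(|x_i-x_j|^\beta\wedge1)$. With $u=c_2\log N$, Chebyshev's inequality bounds the probability of $\{\omega(B^*)=m,\ \mathcal D\le\mathcal D_m\}$ by
\[
\frac{\nu^m}{m!}\,e^{um\mathcal D_m}\,m|B^*|\big(Cu^{-d/\beta}+CR^de^{-u}\big)^{m-1}.
\]
For small $c_2$ we have $um\mathcal D_m\le q(m-N)^+\log N+O(N)$. Also $\nu^m/m!=\exp\{-qm\log N+O(N)\}$. Summing over $m$ and $B^*$ proves \eqref{t2}.

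\medskip\noindent\emph{Step 2: there is a single cluster.}
We claim that there is $\eta=\eta_N\to0$, $\eta\ge1/\log N$, with the following property. On $\Omega_y$, outside an event of probability $e^{-N}\P(\Omega_y)$, some $z_*\in D$ satisfies
\begin{equation}\label{struct}
\begin{gathered}
|\omega(B(z_*,\eta))-N|\le\eta N,\qquad\sup_x\omega\big(B(x,1)\setminus B(z_*,\eta)\big)\le\eta N,\\
\|W-k^{z_*}\|_*\le\eta,\qquad\operatorname{dist}(z_*,\partial D)\ge1/\eta.
\end{gathered}
\end{equation}
Here $x$ ranges over a fixed bounded neighborhood of $D$.

Fix $\eta'>0$. The probability that some two of the lattice balls of radius $CR$ contain together more than $(1+\eta')N$ points is at most $\exp\{-(1+\eta'-o(1))qN\log N\}$. By \eqref{t2} we may discard this event. Then $|m-N|\le\eta'N$, and each lattice ball has at most $2\eta'N$ points outside $B^*$. By a partition of unity on the scale $R$, the points outside $B^*$ contribute at most $C\eta'$ to the sum in \eqref{far} in the norm $\|\cdot\|_*$.

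By \eqref{disp}, some $x_j=:z_*$ has $\sum_{i\le m}(|x_i-z_*|^\beta\wedge1)\le C\eta'm$. Lemma \ref{A2}(i) then gives $\|W-k^{z_*}\|_*\le C\eta'^c$. Since $\lambda_W(D)\ge M-o(1)$, Lemma \ref{A2}(ii) shows that the ground state of $W$ in $D$ is close to $g_{z_*}$ in $\|\cdot\|_H$. It vanishes off $D$ while $g_0>0$, so $z_*$ lies deep inside $D$. Letting $\eta'\to0$ slowly proves the claim.

\medskip\noindent\emph{Step 3: a region with $N^{1/4+o(1)}$ points.}
Put $\phi_A=(1-\frac3{4q})\phi(0)$, so that $\nu e^{\sigma_0\phi_A}=cN^{1/4}$. Let $r_0>0$ be the largest radius at which the radial function $\phi$ equals $\phi_A$. Let $A$ be a closed unit ball externally tangent to $B(0,r_0)$. On $A$ the function $\phi$ is positive and nonconstant, with maximum $\phi_A$.

Put $\delta=\sqrt\eta$, $A_z=z+A$ and $C_z=B(z,\delta)$. Let $\omega^z$ be $\omega$ with its points in $A_z$ deleted, and let $W^z$ be the corresponding potential, with the same compensator. For $z\in D$ define
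\[
\mathcal R_z=\{N/2\le\omega(C_z)\le2N,\ \|W^z-k^z\|_*\le\eta_1,\ \operatorname{dist}(z,\partial D)\ge1/\eta_1\},
\]
where $\eta_1\to0$ sufficiently slowly. This event depends only on $\omega^z$. Under \eqref{struct} it holds when $|z-z_*|\le\delta-\eta$ and fails when $|z-z_*|>\delta+\eta$. Consequently
\begin{equation}\label{avg}
\P(\Omega_y)\sim\frac1{\omega_d\delta^d}\int_D\P(\Omega_y\cap\mathcal R_z)\,dz.
\end{equation}
Under \eqref{struct}, $\mathcal R_z$ also implies $\omega(A_z)\le\eta N$.

Fix $0<\zeta<1/30$. We claim that, uniformly in $z$,
\begin{equation}\label{count}
\P\big(\Omega_y\cap\mathcal R_z\cap\{\omega(A_z)\notin[N^{1/4-\zeta},N^{1/4+\zeta}]\}\big)=O(N^{-\infty})\P(\Omega_y).
\end{equation}
We use the multivariate Mecke equation \cite[Theorem 4.4]{LP}. It says that the mean of a sum of $F(x_1,\dots,x_j,\omega)$ over distinct Poisson points equals $\nu^j\int\E F(x_1,\dots,x_j,\omega+\sum\delta_{x_i})\,dx_1\cdots dx_j$.

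Let $B_1,B_2$ be disjoint bounded sets, and let $\mathcal A$ be an event on which $\omega(B_1)\ge n_1$ and $\omega(B_2)\le n_2$. Suppose that, on $\mathcal A$, deleting any $j_1$ points in $B_1$ and adding any $j_2$ points in $B_2$ gives a configuration in $\Omega_y$. Applying the Mecke equation once in $B_1$ and once in $B_2$ yields
\begin{equation}\label{swap}
\P(\mathcal A)\le\Big(\frac{\nu|B_1|}{n_1-j_1}\Big)^{j_1}\Big(\frac{n_2+j_2}{\nu|B_2|}\Big)^{j_2}\P(\Omega_y).
\end{equation}

In \eqref{count} we may assume $\omega(A_z)\le\eta N$. Then the ground state $f$ of $W$ is $g_z+o(1)$ in $\|\cdot\|_H$. Hence $k*f^2=\phi(\cdot-z)+o(1)$ uniformly. This function is $\phi(0)+o(1)$ on $C_z$ and at most $\phi_A+o(1)$ on $A_z$. It is $\phi_A+o(1)$ on a ball $A'\subset A_z$ of radius $\delta$ near the point of tangency.

Let $j=\lceil\log^2N\rceil$, and let $j_\pm$ be the integer part of $j(\phi_A/\phi(0)\pm\zeta/(2q))$. If $\omega(A_z)>N^{1/4+\zeta}$, delete $j$ points in $A_z$ and add $j_+$ points in $C_z$. If $\omega(A_z)<N^{1/4-\zeta}$, delete $j_-$ points in $C_z$ and add $j$ points in $A'$. Neither operation decreases $\la W,f^2\ra$, so both preserve $\Omega_y$. Recall that $\nu=cN^{1-q}$ and $q\phi_A/\phi(0)=q-\frac34$. In both cases \eqref{swap} gives the bound $N^{-j(\zeta/2-o(1))}\P(\Omega_y)$. This proves \eqref{count}.

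\medskip\noindent\emph{Step 4: linearization.}
Condition on $\omega^z\in\mathcal R_z$. Let $f^z$ be the ground state of $W^z$ in $D$, and put
\[
\phi^z=k*(f^z)^2,\qquad Y_z=N(M-\lambda_{W^z}(D)),\qquad S=\int_{A_z}\phi^z\,d\omega.
\]
By Lemma \ref{A2}, $\|f^z-g_z\|_H=o(1)$. Moreover, the functions $\phi^z$ are uniformly H\"older continuous, and $\phi^z=\phi(\cdot-z)+o(1)$. The form $\lambda_{W^z}(D)\|f\|_2^2+T(f)-\la W^z,f^2\ra$ is at least $c\|f\|_H^2$ for $f\perp f^z$, because the same is true for $k^z$ and $g_z$. Also $W-W^z\ge0$ and $\|W-W^z\|_*\le C\omega(A_z)/N$. Decomposing trial functions along $f^z$, we get
\begin{equation}\label{lin}
0\le N(\lambda_W(D)-M)-(S-Y_z)\le CN^{-1/3}\qquad\text{if }\omega(A_z)\le N^{1/3}.
\end{equation}
The first inequality holds without the restriction on $\omega(A_z)$.

Let $\mathcal G_z=\mathcal R_z\cap\{N^{1/4-2\zeta}\le Y_z\le N^{1/4+2\zeta}\}$. If $Y_z$ is above this range, then $\Omega_y$ is incompatible with $\omega(A_z)\le N^{1/4+\zeta}$. If $Y_z$ is below it, then
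\[
\P\{\omega(A_z)\ge N^{1/4-\zeta}\}=O(N^{-\infty})\P\{\omega(A_z)\ge CN^{1/4-2\zeta}\}=O(N^{-\infty})\P(\Omega_y\mid\omega^z).
\]
In view of \eqref{count}, we may thus replace $\mathcal R_z$ by $\mathcal G_z$ in \eqref{avg}.

\medskip\noindent\emph{Step 5: proof of \eqref{t3}.}
On $\mathcal G_z$ choose $\sigma$ with $\nu\int_{A_z}\phi^ze^{\sigma\phi^z}=Y_z$. For $\sigma=O(\log N)$ the left side equals $N^{1-q+o(1)}e^{\sigma\phi_A}$. Hence $\sigma=(1+O(\zeta))\sigma_0$. Tilt the intensity in $A_z$ to $\nu e^{\sigma\phi^z}$. Then $S$ has mean $Y_z$ and variance $V\asymp Y_z$. Its characteristic function has modulus
\[
\exp\Big\{-\nu\int_{A_z}(1-\cos(u\phi^z))e^{\sigma\phi^z}\Big\}.
\]
For $|u|\le c$ this is at most $e^{-cVu^2}$, and the Gaussian approximation holds on the scale $V^{-1/2}$.

Let $c\le|u|\le K'\sigma$, with $K'$ fixed. As $A_z$ is connected, $\phi^z$ takes every value in $[\max\phi^z-1/\sigma,\max\phi^z]$. At one of these values, $1-\cos(u\phi^z)\ge c\sigma^{-2}$. By H\"older continuity, on a set of volume at least $\sigma^{-C}$ we have both $1-\cos(u\phi^z)\ge c\sigma^{-2}/2$ and $\phi^z\ge\max\phi^z-2/\sigma$. So the modulus is at most $\exp\{-Y_z\sigma^{-C}\}=O(N^{-\infty})$.

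It follows that $\sigma\sqrt{2\pi V}$ times the tilted mean of $h(\sigma(S-Y_z))$ tends to $\int h$, for every integrable $h$ with compactly supported Fourier transform. The same expression is bounded over all translates of $h$. Approximation from above and below, as in Stone's local limit theorem \cite{St}, extends this to $h(u)=e^{-u}1_{\{u>y'\}}$. Undoing the tilt, we have, locally uniformly in $y'$,
\[
\P\{S>Y_z+y'/\sigma\mid\omega^z\}\sim\frac{e^{-I-y'}}{\sigma\sqrt{2\pi V}},\qquad
I=\sigma Y_z-\nu\int_{A_z}(e^{\sigma\phi^z}-1)\le\sigma Y_z.
\]
This is much larger than $e^{-N^{1/3}}$, which bounds $\P\{\omega(A_z)>N^{1/3}\}$. By \eqref{lin}, uniformly on $\mathcal G_z$,
\[
\P(\Omega_y\mid\omega^z)=e^{-y+O(\zeta)+o(1)}\,\P(\Omega_0\mid\omega^z).
\]
Insert this in \eqref{avg} and let $\zeta\to0$.\qed

\section{Bridging to the eigenvalue problem}\label{S4}

From now on $(\xi,Z_t)$ stands for either $(-\theta\ol V,Z_t^-)$ or $(\theta\ol V,Z_t^+)$. Let $tb_t$ be the right side of \eqref{chen0} or \eqref{chen1}, respectively. Put
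\[
n=\lfloor\log t\rfloor,\quad\rho=n^{1+7/(2p-d)},\quad Q=(-\rho^2,\rho^2)^d,\quad Q_z=z+Q,
\]
\[
R_t=\frac t{s_t\sqrt{2b_t}},\qquad\pi_t=\frac{|Q|}{d!\,\omega_dR_t^d}.
\]
In both cases $s_tb_t\asymp n$, $s_t\le Cn$, $b_t\to\infty$ and $\log R_t=n+O(\log n)$. For Theorem \ref{th2} we define
\begin{equation}\label{quant}
a_t=\inf\{E;\ \P\{\lambda_\xi(Q)>E\}\le\pi_t\}.
\end{equation}
If $a_t=M(\theta N)^{2/(2-p)}$, then \eqref{t2} gives $qN\log N+\frac d\beta N\log_2N+O(N)=d\log t$. Solving for $N$ yields \eqref{expa}. Thus $a_t\sim b_t$ in both cases.

For every $K$ and $\delta>0$ we have, uniformly in $|y|\le K\log n$,
\begin{align}
\P\{\lambda_\xi(Q)>a_t+y/s_t\}&=\pi_t\exp\{-y+o(1+|y|)\},\label{T1}\\
\P\{\lambda_\xi(Q)>\delta a_t\}&\le t^{-c(\delta)}.\label{T2}
\end{align}
For the negative sign this is Theorem \ref{tail1} with $N=N_t$. Indeed $R_t^d=t^d(\theta/2G_0)^{d/2}N_t^{-(d+p)/2}$, which explains the last two terms of $a_t$. For the positive sign, \eqref{T2} follows from \eqref{t2}, and \eqref{T1} follows by iterating \eqref{t3}.

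The cube $Q$ depends only on $n$, and $R_t\asymp R_{e^n}$. So \eqref{T1} implies
\begin{equation}\label{reg}
|a_t-a_{e^n}|\le C/s_t,\qquad\text{while}\qquad s_t\sim s_{e^n}.
\end{equation}

Let $\xi^\rho$ be $\xi$ with $k$ replaced by $k_\rho$, and let $p_u$ be the heat kernel. Apply \eqref{supb} to the kernels $k-k_\rho$ and $k*p_{\rho^2}$. Outside an event of probability $e^{-n^2}$,
\begin{equation}\label{trunc}
|\xi-\xi^\rho|\le n^{-2}\quad\text{and}\quad|p_{\rho^2}*\xi|\le1\qquad\text{on }B(0,e^{3n}).
\end{equation}
Thus \eqref{trunc} holds eventually almost surely, and \eqref{T1} and \eqref{T2} also hold for $\xi^\rho$. Similarly, almost surely, for all $x$,
\begin{equation}\label{crude}
\omega(B(x,1))+\Big|\ol V(x)-\int k_1(x-y)\,\omega(dy)\Big|\le C_\omega\log(2+|x|).
\end{equation}

We use two lattices:
\[
L^+=(2\rho^2-\rho)\Z^d\cap B(0,e^nn^{C_3}),\qquad L^-=(2\rho^2+2\rho)\Z^d,
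\]
where $C_3$ is a large constant. Both have density $(1+o(1))/|Q|$. The cubes $Q_z$, $z\in L^+$, overlap by $\rho$. The variables $\lambda_{\xi^\rho}(Q_z)$, $z\in L^-$, are independent.

\begin{lemma}\label{up}
Let $0<\delta<1/4$. Almost surely, for all large $t$,
\[
X_t\le\delta+\max\Big\{-\delta s_ta_t,\ \max_{z\in L^+}\Big[s_t(\lambda_\xi(Q_z)-a_t)-(1-2\delta)\frac{|z|}{R_t}\Big]\Big\}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the union of the cubes $Q_z$, $z\in L^+$, with $\lambda_\xi(Q_z)>\delta a_t$. By \eqref{T2}, \eqref{trunc}, independence and the Borel--Cantelli lemma in $n$, there are $c'\in(0,1/2)$ and $m_0$ with the following property. Eventually, no ball of radius $t^{c'}$ meets $m_0$ of these cubes at mutual distances larger than $2\rho$. A path from the center of such a ball to its boundary therefore has length at least $t^{c'}-n^C$ outside $\mathcal S$.

Let $h(x)$ be $\sqrt{2(1-2\delta)a_t}$ times the infimum, over paths from $0$ to $x$, of the length outside $\mathcal S$. Cutting a path at successive exits from such balls, we find
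\begin{equation}\label{agmon}
\sqrt{2b_t}\,\big((1-2\delta)|x|-t^{2/3}\big)\le h(x)\le\sqrt{2a_t}\,|x|.
\end{equation}
Also $\frac12|\nabla h|^2\le(1-2\delta)a_t1_{\mathcal S^c}$ a.e.

For an integer $m\le e^nn^{C_3}/2$ let $D_m=B(0,m+1)$. Let $\Lambda_m'$ be the maximum of $(1-\delta)a_t$ and of the $\lambda_\xi(Q_z)$ with $Q_z\cap D_m\ne\emptyset$. By \eqref{IMS},
\[
\lambda_{\xi+|\nabla h|^2/2}(D_m)\le\Lambda_m'+C\rho^{-2}.
\]
Let $P_u$ be the Feynman--Kac semigroup of $\xi$, killed outside $D_m$. Differentiating $\|e^{-h}P_uf\|_2^2$ gives Davies' bound \cite{Da}
\[
\|e^{-h}P_ue^h\|_{2\to2}\le\exp\{u\lambda_{\xi+|\nabla h|^2/2}(D_m)\}.
\]
The same bound holds for $\|P_u\|_{2\to2}$.

Consider the paths that leave $B(0,e^nn^{C_3}/2)$, or that move by more than $t^{2/3}$ within a time interval of length $1$. By the Cauchy--Schwarz inequality and \eqref{chen0}--\eqref{chen1} with $2\theta$, they contribute $o(1)$ to $Z_t$ if $C_3$ is large.

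Every other path satisfies $m\le\sup_{u\le t}|B_u|<m+1$ for some $m$, and $|B_j|\ge m'=m-t^{2/3}$ for some integer $j\in[1,t]$. Put $F=P_{j-1}1_{\{|x|\ge m'\}}P_{t-j}1$. The contribution of the pair $(m,j)$ is at most
\begin{align*}
\E_0\big[e^{\int_0^1\xi(B_u)du}F(B_1)\big]
&\le\big(\E_0e^{2\int_0^1\xi(B_u)du}\big)^{1/2}\,\|p_1e^{2h}\|_\infty^{1/2}\,\|e^{-h}F\|_2\\
&\le C_\omega e^{2a_t}|D_m|^{1/2}\exp\Big\{t\Lambda_m'+Ct\rho^{-2}-\inf_{|x|\ge m'}h(x)\Big\}.
\end{align*}
A cube that meets $D_m$ has $|z|\le m+n^C$. There are polynomially many pairs $(m,j)$. Now use \eqref{agmon}, together with $\rho^{-2}=o(1/s_t)$ and $s_t\sqrt{2b_t}/t=1/R_t$.
\end{proof}

\begin{lemma}\label{low}
Let $\delta,K>0$. Almost surely, the following holds for all large $t$. If $|z|\le KR_t\log n$, $|y|\le K\log n$ and $\lambda_\xi(Q_z)>a_t+y/s_t$, then
\[
X_t\ge y-(1+\delta)|z|/R_t-\delta.
\]
\end{lemma}

\begin{proof}
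Let $f\ge0$ be the normalized ground state in $Q_z$, and let $\lambda=\lambda_\xi(Q_z)>0$. Recall that $p<2$ when $\xi=\theta\ol V$. By \eqref{crude} and Khasminskii's lemma, there is a time $u=n^{-C}$ such that $\E_x\exp\{2\int_0^u(\xi^+1_{Q_z})(B_s)ds\}\le2$ for all $x$. The eigenvalue equation and the Cauchy--Schwarz inequality then give $\|f\|_\infty\le n^C$.

Let $\sigma=\max\{|z|/\sqrt{2b_t},\sqrt t\}$, and note that $\sigma=o(t)$. Let $\hat B$ be a Brownian bridge of duration $\sigma$ from $0$ to a random point with density $f^2$. By the Markov property and Jensen's inequality,
\begin{equation}\label{jen}
Z_t\ge\frac{e^{(t-\sigma)\lambda}}{\|f\|_\infty^2}\,\Big(\inf_{Q_z}p_\sigma\Big)\exp\Big\{\int_0^\sigma\hat\E\,\xi(\hat B_u)\,du\Big\},
\end{equation}
where $\hat\E$ is the expectation over the bridge.

For $2\rho^2\le u\le\sigma-2\rho^2$, the conditional variance of each coordinate of $\hat B_u$ is at least $\rho^2$. So $\hat\E\,\xi(\hat B_u)\ge-2$, by \eqref{trunc} and \eqref{crude}.

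For the remaining $u$, the law of $\hat B_u$ lives on a ball of radius $n^C$, up to Gaussian tails. Its density is at most $n^C$, except possibly on a fixed small ball around $0$ on which $\xi$ is bounded. For $u\ge\sigma/2$ this follows from the bound on $f$. For $u\le\sigma/2$ it follows from the Gaussian density, since the mean of $\hat B_u$ is at most $un^C$ in norm. Thus \eqref{crude} gives $\hat\E|\xi(\hat B_u)|\le n^C$.

Now \eqref{jen} yields
\begin{align*}
\log Z_t&\ge(t-\sigma)(a_t+y/s_t)-\frac{|z|^2}{2\sigma}-2\sigma-n^C\\
&\ge t(a_t+y/s_t)-(1+o(1))|z|\sqrt{2b_t}-\sqrt t\,n^C.\qedhere
\end{align*}
\end{proof}

\section{Upper bounds}\label{S5}

For $0<c'<1$ consider the events and their total probability
\[
\mathcal E_z(x)=\Big\{s_t(\lambda_{\xi^\rho}(Q_z)-a_t)>x+c'\frac{|z|}{R_t}\Big\},\qquad\Sigma_t(x)=\sum_{z\in L^+}\P(\mathcal E_z(x)).
\]
Apply \eqref{T1} to the terms with $x+c'|z|/R_t\le K\log n$. By monotonicity the other terms total at most $n^{C-K}$, and $K$ is arbitrary. Since $\int e^{-|z|}dz=d!\,\omega_d$, we obtain
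\begin{equation}\label{sum}
\Sigma_t(x)\to c'^{-d}e^{-x}\quad(x\text{ fixed}),\qquad\Sigma_t(x)\le Ce^{-x+o(|x|)}\quad(|x|\le2\log n).
\end{equation}

The events $\mathcal E_z(x)$ are all increasing in $\omega$, or all decreasing. By the Harris--FKG inequality \cite[Theorem 20.4]{LP}, their complements are positively correlated. Each $\P(\mathcal E_z(x))$ is $o(1)$, uniformly, so
\begin{equation}\label{FKG}
\P\Big(\bigcap_{z\in L^+}\mathcal E_z(x)^c\Big)\ge\exp\{-(1+o(1))\Sigma_t(x)\}.
\end{equation}
Take $c'=1-2\delta$ and use Lemma \ref{up} and \eqref{trunc}. Letting $\delta\to0$ gives
\[
\liminf_{t\to\infty}\P\{X_t\le x\}\ge\exp\{-e^{-x}\}.
\]

Next take $t=e^n$, $x=(1+\delta)\log n$ and $c'$ small. By \eqref{sum}, $\sum_n\Sigma_{e^n}(x)<\infty$. The Borel--Cantelli lemma, Lemma \ref{up} and \eqref{reg} show that $X_t\le(1+2\delta)\log n$ eventually, for all $t\in[e^n,e^{n+1})$. Hence $\limsup X_t/\log_2t\le1$ a.s.

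Finally take $t_j=e^{j^2}$, $c'=1/2$ and $x=-(1-\delta)\log_2n$. Fix a large $C_4$. By \eqref{T1}, the probability that $\mathcal E_z(x)$ occurs for some $z\in L^+$ with $|z|\le t_jn^{-C_4}$ is at most $j^{-2}$. Let $\mathcal A_j$ be the event that it occurs for no other $z\in L^+$. For large $j$ the events $\mathcal A_j$ depend on disjoint regions, so they are independent. By \eqref{sum} and \eqref{FKG},
\[
\P(\mathcal A_j)\ge\exp\{-C(\log n)^{1-\delta/2}\}\ge1/j.
\]
So $\mathcal A_j$ occurs infinitely often, and Lemma \ref{up} gives $\liminf X_t/\log_3t\le-1$ a.s.

\section{Lower bounds}\label{S6}

Here we use the independent variables $\lambda_{\xi^\rho}(Q_z)$, $z\in L^-$. Fix $x$, $\delta$ and $K$. By \eqref{T1}, the probability that
\[
s_t(\lambda_{\xi^\rho}(Q_z)-a_t)\le x+3\delta+(1+\delta)|z|/R_t\quad\text{for all }z\in L^-\cap B(0,KR_t)
\]
tends to
\[
\exp\Big\{-\frac{e^{-x-3\delta}}{d!\,\omega_d}\int_{|z|\le K}e^{-(1+\delta)|z|}dz\Big\}.
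\]
By Lemma \ref{low} and \eqref{trunc}, this bounds $\limsup\P\{X_t\le x\}$. Letting $K\to\infty$ and $\delta\to0$ completes the proof of \eqref{weak}.

Take $t=e^n$. The probability that no $z\in L^-\cap B(0,R_t)$ has
\[
s_t(\lambda_{\xi^\rho}(Q_z)-a_t)>-(1+\delta)\log_2n
\]
is at most $\exp\{-c(\log n)^{1+\delta/2}\}$, which is summable in $n$. Lemma \ref{low} and \eqref{reg} give $\liminf X_t/\log_3t\ge-1$ a.s.

Take $t_j=\exp\{j^{1+\delta}\}$. Consider the event that some $z\in L^-$ with $R_{t_j}/2\le|z|\le R_{t_j}$ has
\[
s_{t_j}(\lambda_{\xi^\rho}(Q_z)-a_{t_j})>(1-2\delta)\log n.
\]
Its probability is $n^{-1+2\delta+o(1)}\ge1/j$. These events are independent for large $j$, because $R_{t_{j+1}}/R_{t_j}\to\infty$. So infinitely many of them occur, and Lemma \ref{low} gives $\limsup X_t/\log_2t\ge1$ a.s. This proves \eqref{strong}.

The last assertion of Theorem \ref{th2} follows from \eqref{strong}, \eqref{expa} and $s_ta_t\asymp\log t$. Expansion \eqref{expG} is proved in Lemma \ref{A1}. Theorems \ref{th1} and \ref{th2} are thereby established.

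\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The first lemma uses the notation of Step 1 in Section \ref{S31}.

\begin{lemma}\label{A1}
Assume $d/2<p<d$. For large $N$ there are a radial $g\in\F_d(B(0,r))$ and $\tau=1+O(r)$ with the following properties.
\begin{enumerate}
\item[(i)] The relations \eqref{saddle} hold.
\item[(ii)] $\int|x|^jg^2\le C_j\ep^{j/2}$ for every $j$, and $\ell=-G_0+O(\ep)$.
\item[(iii)] There is a constant $\delta_0>0$ such that, if $|u(x)|\le\delta_0(\ep+|x|^2)$, then
\[
e_{w_*+u}(B(0,r))\ge\ell+\ep^2T(g)-|\la u,g^2\ra|-C\ep^{-1}\|ug\|_2^2.
\]
\end{enumerate}
In addition, \eqref{expG} holds.
\end{lemma}

\begin{proof}
Let $\mu$ be a radial probability measure on $B(0,2r)$, with moments $m_j=\int|x|^jd\mu$. Put $h=k*\mu-k$. By \eqref{ints},
\[
J(1,\mu)=G_0-c_0-\la w-w(0),\mu\ra+\int e^{-k}\psi(h).
\]
The ball $B(0,\bar r)$ contributes $O(N^{-\infty})$ to the last integral. Outside it, $h=m_2\Delta k/(2d)+O(m_4|y|^{-p-4})$. Thus, up to $O(m_6+N^{-\infty})$,
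\[
J(1,\mu)=G_0-c_0-\frac\gamma2m_2+\frac{m_2^2}{8d^2}\int(\Delta k)^2e^{-k}-\frac{\Delta^2w(0)}{8d(d+2)}m_4.
\]
By scaling, $J(\tau,\mu)$ is $\tau^{d/p}$ times this expression with $m_j$ replaced by $\tau^{-j/p}m_j$. The function $(c_0+(G_0-c_0)\tau^{d/p})/\tau$ has its minimum $G_0$ at $\tau=1$, with second derivative $v$. So the minimum in \eqref{defG} is attained at $\tau=1+O(r)$. Up to $O(m_6+N^{-\infty})$, it equals $G_0-\frac\gamma2m_2+P(m_2,m_4)$, where
\begin{equation}\label{poly}
P(m_2,m_4)=\Big(\frac1{8d^2}\int(\Delta k)^2e^{-k}-\frac{\gamma^2(p+2-d)^2}{8p^2v}\Big)m_2^2-\frac{\Delta^2w(0)}{8d(d+2)}m_4.
\end{equation}

Replace $J$ by $\wt J$ in \eqref{defG}, and call the result $\wt G$. Then $\wt G=G(\ep)+O(N^{-\infty})$. By compactness the supremum is attained at some $g\ge0$, with a minimizer $\tau=1+O(r)$. Since $\partial_\tau\wt J(\tau,g^2)=-\ell$, stationarity in $\tau$ gives $c_0+\wt J(\tau,g^2)=-\tau\ell$. Hence $\wt G=-\ell-\ep^2T(g)$, which proves (i).

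The first relation in \eqref{saddle} says that $\P^*$ has relative entropy $c_0N$ with respect to $\P$. By the entropy inequality, $\wt J(\tau',f^2)\ge-\tau'\la w_*,f^2\ra-c_0$ for all $f$ and $\tau'$. Therefore $\wt G\ge-\la w_*,f^2\ra-\ep^2T(f)$ for every radial $f\in\F_d(B(0,r))$. As $w_*$ is radial, $g$ is the ground state of $-\frac{\ep^2}2\Delta+w_*$ in $B(0,r)$, with eigenvalue $-\wt G$.

On this ball, $w_*(x)-w_*(0)=(\gamma/2+o(1))|x|^2$, and $r\gg\sqrt\ep$. Compare with the harmonic oscillator by the min-max principle. We get $-\wt G=w_*(0)+O(\ep)$ and a spectral gap of at least $c\ep$. Together with $w_*+\wt G\ge c|x|^2-C\ep$, this gives
\begin{equation}\label{gap}
\la w_*+\wt G,f^2\ra+\ep^2T(f)\ge c\int(\ep+|x|^2)f^2,\qquad f\perp g.
\end{equation}
For (iii), write a normalized trial function as $ag+f$ with $f\perp g$. Absorb the terms $\la u,f^2\ra$ and $2a\int ugf$ by means of \eqref{gap}.

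The identity $\la w_*+\wt G,\chi^2g^2\ra\le\frac{\ep^2}2\int|\nabla\chi|^2g^2$, valid as an inequality for every smooth $\chi$, applied with $\chi=e^{c|x|^2/\ep}$ and $c$ small, gives $\int\chi^2g^2\le C$. The moment bounds follow. Also $\ep^2T(g)=O(\ep)$, so \eqref{poly} yields $\ell=-G_0+O(\ep)$. This proves (ii).

It remains to prove \eqref{expG}. Let $g_\ep^2$ be the Gaussian density with covariance $\ep I/(2\sqrt\gamma)$. The spectral gap of the oscillator gives
\[
\frac\gamma2m_2(g^2)+\ep^2T(g)\ge\frac{d\sqrt\gamma}2\ep+c\ep\|g-g_\ep\|_2^2.
\]
By (ii) and the Cauchy--Schwarz inequality, the values of $P$ at $g^2$ and at $g_\ep^2$ differ by $O(\ep^2\|g-g_\ep\|_2)$. Hence
\[
\wt G\le G_0-\frac{d\sqrt\gamma}2\ep+P\Big(\frac{d\ep}{2\sqrt\gamma},\frac{d(d+2)\ep^2}{4\gamma}\Big)+O(\ep^3).
\]
A cutoff of $g_\ep$ gives the matching lower bound. Finally, $\Delta^2w(0)=\int\Delta k\,(|\nabla k|^2-\Delta k)e^{-k}$, and
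\[
\int(\Delta k)^2e^{-k}=dp\,\omega_d(p+2-d)^2\Gamma_4,\qquad
\int\Delta k\,|\nabla k|^2e^{-k}=dp\,\omega_d(p+2-d)(2p+4-d)\Gamma_4.
\]
Substitution in \eqref{poly} gives \eqref{expG}.
\end{proof}

\begin{lemma}\label{A2}
Assume $d/2<p<\min\{2,d\}$.
\begin{enumerate}
\item[(i)] $\|k\|_*<\infty$, and $\|k^x-k^y\|_*\le C(|x-y|^a\wedge1)$ for some $a>0$. The function $\phi$ is radial, positive, continuous and vanishes at infinity, and $\max\phi=\phi(0)=2M/(2-p)$.
\item[(ii)] For $f\in\F_d(\R^d)$ with $f\ge0$, we have $M-\la k^x,f^2\ra+T(f)\asymp\|f-g_x\|_H^2$.
\item[(iii)] $\|g_x-g_y\|_H^2\asymp|x-y|^\beta\wedge1$.
\item[(iv)] For every probability measure $\mu$,
\[
\lambda_{k*\mu}(\R^d)\le M-c\iint\big(|x-y|^\beta\wedge1\big)\,\mu(dx)\mu(dy).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<a<\min\{1,2-p,d-p\}$. Then
\[
|k^x-k^y|\le C|x-y|^a\big(|\cdot-x|^{-p-a}+|\cdot-y|^{-p-a}\big).
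\]
So the bounds in (i) follow from the Hardy and Sobolev inequalities. The potential $k$ is relatively form compact, and $M>0$. Hence $M$ is a simple isolated eigenvalue with a positive radial eigenfunction, and
\[
M\|f\|_2^2-\la k,f^2\ra+T(f)\asymp\|f\|_H^2\qquad\text{for }f\perp g_0.
\]
This gives (ii).

We have $\phi(x)-T(g_0)\le M$, with equality at $x=0$. By scaling, $u^{2/(2-p)}M=\lambda_{uk}(\R^d)\ge u\phi(0)-T(g_0)$, with equality at $u=1$. Differentiating in $u$ completes the proof of (i).

The Fourier transform of $k$ is $c|u|^{p-d}>0$. Replacing $\hat g_0$ by $|\hat g_0|$ therefore does not decrease the variation, so $\hat g_0\ge0$ by uniqueness. The eigenvalue equation reads
\[
\big(M+|u|^2/2\big)\hat g_0(u)=c\int|u-u'|^{p-d}\hat g_0(u')\,du'.
\]
It gives $\hat g_0\ge c(1+|u|)^{p-d-2}$ at once.

Since $kg_0\in L^1$, we have $\hat g_0\le C(1+|u|)^{-2}$. By the equation, a decay exponent $b\in(p,d)$ improves to $b+2-p$. After finitely many steps the exponent exceeds $d$, and one more step gives $\hat g_0\le C(1+|u|)^{p-d-2}$. Consequently
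\[
\|g_x-g_0\|_H^2\asymp\int(1-\cos(u\cdot x))(1+|u|)^{-d-\beta}du\asymp|x|^\beta\wedge1,
\]
because $0<\beta<2$. This is (iii).

For (iv), integrate (ii) against $\mu(dx)$:
\[
M-\la k*\mu,f^2\ra+T(f)\ge c\int\|f-g_x\|_H^2\,\mu(dx)\ge\frac c4\iint\|g_x-g_y\|_H^2\,\mu(dx)\mu(dy).
\]
Now apply (iii).
\end{proof}

\end{document}
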